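\documentclass[10pt, prd, twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Gravitational thermodynamics in the canonical ensemble without
symmetry: Temperature threshold, positive entropy, and uniqueness of
hot flat space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In York's canonical ensemble, a cavity of radius $r$ can hold a
Schwarzschild black hole only if its temperature $T$ is at least a
threshold $T_{\rm Y}$, with $\pi rT_{\rm Y}=1$ in five dimensions. This
conclusion rests on a static and spherically symmetric ansatz. We study
instead all smooth Riemannian vacuum solutions that fill the cavity, of
any topology, with no symmetry assumed, and in any dimension $d\geq4$.
The mean curvature of the wall has a fixed sign, which we take to be
positive, as it is for York's solutions. We prove that hot flat space is
the only solution when $T<\gamma_dT_{\rm Y}$, where
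$\gamma_4=\gamma_5=\sqrt{2/3}$ and $\gamma_d>1/\sqrt2$ in every
dimension. In five dimensions the condition is $\pi rT<\sqrt{2/3}$. In
this range hot flat space is the unique classical ground state, with no
restriction on the sign of the mean curvature. The proof constructs a
distance-decreasing map from the unknown solution to a surface built
from the Euclidean Schwarzschild plane. At all temperatures we show that
every solution other than hot flat space has positive entropy, and that
a multiple of its thermal circle is contractible. We also give a sharp
upper bound on the free energy at given energy, which characterizes the
photon sphere and the Buchdahl radius among all solutions. For $d\leq7$
the uniqueness theorem extends to every strictly convex cavity. The
interval $\gamma_dT_{\rm Y}\leq T<T_{\rm Y}$ is left open.

\end{abstract}

\maketitle

\section{Introduction}

York gave black hole thermodynamics a well-defined canonical ensemble by
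evaluating the Euclidean path integral of Gibbons and Hawking \cite{gh}
inside a spherical wall of radius $r$ kept at temperature $T$
\cite{york}. The saddle points of this integral are the Ricci-flat
manifolds whose boundary is the product of a circle of length $1/T$ with
a sphere of radius $r$.

Andr\'e and Lemos solved the static spherical problem in five dimensions
\cite{al5} and then in $d$ dimensions \cite{ald}. Below a threshold
$T_{\rm Y}$ there is only hot flat space, and above it there are also a
small and a large black hole. At the threshold the wall is at the photon
sphere, where the negative mode also disappears \cite{gr}, and the free
energy of the large black hole changes sign when the wall is at the
Buchdahl radius. Electric charge was included in \cite{fl}, and other
fillings of cohomogeneity one were classified by Akbar and Gibbons
\cite{ag}.

The path integral, however, fixes only the metric of the wall. A saddle
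need not a priori inherit the symmetries of that metric, and its
topology is free. Uniqueness cannot be taken for granted, since there
are asymptotically flat instantons beyond the Euclidean Kerr family
\cite{ct}, and the Dirichlet problem for the Einstein equations is not
elliptic \cite{anderson,witten}. The localized Penrose inequality
\cite{miao,lm} dispenses with spherical symmetry, but it applies to
spatial slices of nonnegative scalar curvature, which a nonstatic saddle
need not have.

Two earlier results that assume no symmetry are close to ours. Liu, Shi,
and Zhu \cite{lsz} proved an inequality for $d\leq7$ which says that the
action is nonnegative if the thermal circle is not contractible in the
filling. This hypothesis excludes black holes from the start. Chang,
Yang, and Zhang \cite{cyz} proved that, with a negative cosmological
constant and the boundary at infinity, thermal anti-de Sitter space is
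the only filling when the circle is sufficiently long. Their theorem
gives no value for the length. At a finite wall there is the further
difficulty that the extrinsic curvature is unknown, and need be neither
uniform nor convex.

In this work we obtain three results for York's cavity in any dimension
$d\geq4$, with no assumption on the symmetry or topology of the saddle.
They concern saddles in which the wall has positive mean curvature. The
main one is that hot flat space is the only saddle when
\begin{equation}\label{main}
T<\gamma_d\,T_{\rm Y}\,,\qquad
\gamma_d^2=\min\left\{\frac23,\ \frac{d-1}{2(d-2)}\right\}.
\end{equation}
A black hole exists at $T_{\rm Y}$, so the bound is optimal up to a
factor smaller than $\sqrt2$ in every dimension. We do not reach
$T_{\rm Y}$ itself. The second result is that the entropy of a saddle is
nonnegative, and vanishes only for hot flat space. The third is that the
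Schwarzschild black holes have the largest free energy at given energy.

For the entropy we use Reilly's formula \cite{reilly} with harmonic
extensions of Euclidean coordinates, a device found for instance in
\cite{mw}. For Eq.~(\ref{main}) we use the Bochner formula for maps
\cite{es} and a maximum principle for tensors in the manner of Hamilton
\cite{hamilton}. Comparing a gradient with that of a model solution is
an idea familiar from scalar problems \cite{kroger}. Here the model is
two dimensional, and the key step is the choice of an equation for the
map that makes the comparison exact for the Schwarzschild solution.

The paper is organized as follows. In Sec.~\ref{secCavity} we define the
saddles and their thermodynamic quantities. In Sec.~\ref{secThermo} we
prove that the entropy is positive and relate this to topology. In
Sec.~\ref{secThreshold} we prove the temperature threshold. In
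Sec.~\ref{secFree} we bound the free energy. In Sec.~\ref{secGround} we
find the ground state at low temperature. In Sec.~\ref{secConvex} we
treat convex cavities. The Appendix compares our results with the
spherical ones in four and five dimensions.

\section{The canonical ensemble for a cavity with an arbitrary interior:
Saddles, the constraint at the wall, and the action}
\label{secCavity}

\subsection{The cavity and the constraint at the wall}

We use Planck units and write
\begin{equation}
n=d-2\geq2\,,\qquad \beta=\frac1T\,,\qquad \omega=2\pi T\,.
\end{equation}
The vacuum equations are scale invariant, so we put $r=1$ in the
derivations and restore $r$ in the results. The wall is
$\Sigma=S^1\times S^n$ with metric $d\tau^2+d\Omega_n^2$, where $\tau$
has period $\beta$. The closed $\tau$ lines are the thermal circles. A
filling is a compact connected Ricci-flat Riemannian manifold $(M,g)$ of
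dimension $d$, smooth up to its boundary, whose boundary is $\Sigma$.
Hot flat space is the product of $S^1$ with a Euclidean ball.

Let $\nu$ be the outward unit normal, $K_{ab}=\nabla_a\nu_b$ the
extrinsic curvature, and $K$ its trace. We split the trace into its
circle and sphere parts,
\begin{equation}
k=K_{\tau\tau}\,,\qquad K=k+nh\,.
\end{equation}
Both $k$ and $h$ are functions on $\Sigma$. The Gauss equation reads
\begin{equation}\label{gauss}
K^2-K_{ab}K^{ab}=n(n-1)\,.
\end{equation}
Thus $K$ never vanishes. From now on a \emph{saddle} means a filling
with $K>0$. The fillings with $K<0$ are dealt with in
Sec.~\ref{secGround}.

Equation~(\ref{gauss}) gives $|k|<K$, and so $h>0$. Inserting
$K_{ab}K^{ab}\geq k^2+nh^2$ into it, we get
\begin{equation}\label{constraint}
k\geq k_0(h)\equiv\frac{n-1}{2}\left(\frac1h-h\right),
\end{equation}
with equality only where $K_{ab}={\rm diag}(k,h,\dots,h)$. In
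particular,
\begin{equation}\label{Kmin}
K\geq\frac{n+1}{2}\,h+\frac{n-1}{2h}\geq K_*\equiv\sqrt{n^2-1}\,.
\end{equation}
By the Raychaudhuri equation, each inward normal geodesic then meets a
focal point within a distance $(n+1)/K_*$, and it cannot minimize the
distance to the wall beyond that point. So every $p\in M$ obeys
\cite{kasue}
\begin{equation}\label{depth}
{\rm dist}(p,\Sigma)\leq\frac{n+1}{K_*}\,.
\end{equation}

\subsection{The action, the energy, and the entropy}

With the flat space subtraction, the action of a filling is
\begin{equation}\label{action}
I=\beta F=\frac1{8\pi}\int_\Sigma(n-K)\,,
\end{equation}
where $F$ is the free energy. The Brown-York energy \cite{by} of a
sphere of constant $\tau$ is independent of $\tau$ by the Codazzi
equation. This energy and the entropy $S=\beta E-I$ are
\begin{equation}\label{ES}
E=\frac{n}{8\pi\beta}\int_\Sigma(1-h)\,,\qquad
S=\frac1{8\pi}\int_\Sigma k\,.
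\end{equation}

For a Schwarzschild-Tangherlini black hole \cite{tangherlini} of horizon
radius $r_+$ one has $h^2=1-(r_+/r)^{n-1}$ and $k=k_0(h)$, and $S$ is a
quarter of the horizon area. These black holes exist for
$T\geq T_{\rm Y}$, where \cite{ald}
\begin{equation}\label{TY}
2\pi rT_{\rm Y}=\frac{K_*}{2y_*}\,,\qquad
y_*=\left(\frac2{n+1}\right)^{\frac1{n-1}}.
\end{equation}
Here $y_*$ is the value of $r_+/r$ at the photon sphere.

\section{Thermodynamics: Positivity of the entropy and the topology of
the saddles}
\label{secThermo}

\subsection{Positivity of the entropy}

Let $\alpha$ be a closed and divergence-free one-form on $M$, with
tangential part $\alpha_a$ and normal part $\alpha_\nu$ at the wall.
Ricci flatness gives $\frac12\Delta|\alpha|^2=|\nabla\alpha|^2$, and
integration yields Reilly's formula \cite{reilly},
\begin{equation}\label{reilly}
\int_M|\nabla\alpha|^2=-\int_\Sigma\left(K_{ab}\alpha^a\alpha^b
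+K\alpha_\nu^2+2\alpha_\nu D_a\alpha^a\right),
\end{equation}
where $D$ is the connection of $\Sigma$.

Let $x=(x^1,\dots,x^{n+1})$ be the harmonic functions on $M$ that equal
the Cartesian coordinates of $S^n\subset{\mathbb R}^{n+1}$ at the wall.
There one has $|x|=1$, $D^2x=-nx$, and
$\sum_iK^{ab}D_ax^iD_bx^i=nh$. Summing Eq.~(\ref{reilly}) over
$\alpha=dx^i$ and completing a square, we find
\begin{equation}\label{reillyx}
\int_M|\nabla^2x|^2+\int_\Sigma K\left|\partial_\nu x-\frac nKx\right|^2
=\int_\Sigma\left(\frac{n^2}K-nh\right).
\end{equation}
To compare the right-hand side with the entropy, define
\begin{equation}
W(h,k)=\frac{n+1}{n-1}\,k+nh-\frac{n^2}{k+nh}\,.
\end{equation}
This function increases strictly with $k$ for $k\geq k_0(h)$, and
substitution gives
\begin{equation}
W(h,k_0(h))=\frac{(n^2-1)(1-h^2)^2}{2h\left[(n+1)h^2+n-1\right]}\,.
\end{equation}
By Eq.~(\ref{constraint}) we have $W\geq0$ on the wall, with equality
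only where $h=1$ and $k=0$. Equation~(\ref{reillyx}) now becomes
\begin{align}
8\pi\,\frac{n+1}{n-1}\,S={}&\int_M|\nabla^2x|^2+\int_\Sigma W\nonumber\\
&+\int_\Sigma K\left|\partial_\nu x-\frac nKx\right|^2 ,
\label{positive}
\end{align}
and so $S\geq0$, although $k$ may be negative on parts of the wall.

Suppose that $S=0$. Then $\nabla^2x=0$ in $M$, while $K=n$ and
$\partial_\nu x=x$ at the wall. The vector fields $\nabla x^i$ are
parallel, and they are orthonormal because they are so at the wall. By
the maximum principle, $x$ maps the interior of $M$ into the open unit
ball. The preimage of a point $x_0\in S^n$ is thus a thermal circle. For
any $x_1$ in the ball, the flow of $\sum_i(x_1-x_0)^i\nabla x^i$ for
unit time carries this circle onto the preimage of $x_1$, and the
reverse flow is its inverse. Since the fields are parallel and
orthonormal, these flows identify $M$ isometrically with the product of
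the circle and the ball.

In brief, \emph{every saddle has $S\geq0$, and $S=0$ only for hot flat
space.}

\subsection{Topology}

Suppose that $M$ carries a closed one-form $\alpha_0$ whose pullback to
the wall is $d\tau$. Solve $\Delta u=-{\rm div}\,\alpha_0$ with $u=0$ on
$\Sigma$, and put $\alpha=\alpha_0+du$. The tangential part of $\alpha$
is still $d\tau$, so Eq.~(\ref{reilly}) gives
\begin{equation}\label{negative}
8\pi S=-\int_M|\nabla\alpha|^2-\int_\Sigma K\alpha_\nu^2\leq0\,.
\end{equation}
Together with the previous result, this shows that \emph{a saddle on
which $d\tau$ extends to a closed one-form is hot flat space}, at any
temperature.

In every other saddle the thermal circle therefore has finite order in
$H_1(M;{\mathbb Z})$. For a compact manifold with nonnegative Ricci
curvature and $K>0$, the map $\pi_1(\Sigma)\to\pi_1(M)$ is onto
\cite{lawson,fraserli}. So $\pi_1(M)$ is a finite cyclic group, and a
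multiple of the thermal circle is contractible. In this topological
sense every saddle other than hot flat space is a black hole.

\section{The temperature threshold}
\label{secThreshold}

We now show that $d\tau$ extends to a closed one-form whenever
Eq.~(\ref{main}) holds. We shall construct a map $f$ from $M$ to a
rotationally symmetric plane which winds the wall once around the origin
and misses the origin. The pullback of the angular form is then the
required extension. The map will miss the origin because it decreases
distances, and because the image of the wall is farther from the origin
than the depth allowed by Eq.~(\ref{depth}).

\subsection{The equation for the map}

Consider the plane with a smooth metric
\begin{equation}
\hat g=ds^2+N(s)^2d\theta^2\,,
\end{equation}
where $0\leq s<\infty$ and $\theta$ has period $2\pi$. Let $G$ be its
Gaussian curvature, and let $\psi(s)$ be a smooth function on it such
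that, as quadratic forms,
\begin{equation}\label{target}
n\left(\hat\nabla^2\psi+d\psi\otimes d\psi\right)>G\,\hat g\geq0\,.
\end{equation}
For a map $f$ from $M$ to this plane, write $f^A_i$ and $f^A_{ij}$ for
the components of $df$ and $\nabla df$ in orthonormal frames, with
$A=1,2$ and $i,j=1,\dots,d$. We impose
\begin{equation}\label{pde}
f^A_{ii}=\left(d-|df|^2\right)\psi_A\,,\qquad |df|^2=f^A_if^A_i\,,
\end{equation}
where $\psi_A$ is the gradient of $\psi$ at the image point. At the wall
we set $s$ equal to a positive constant and $\theta=\omega\tau$. The
image circle is described by the three numbers
\begin{equation}\label{three}
\gamma=\omega N\,,\qquad \kappa=\frac{N'}N\,,\qquad \lambda=\psi'\,,
\end{equation}
evaluated on it. Here $\gamma$ is the speed at which the circle is
traversed and $\kappa$ is its geodesic curvature.

Let $\|df\|$ denote the largest singular value of $df$. Its square is
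the largest eigenvalue of
\begin{equation}
P^{AB}=f^A_if^B_i\,.
\end{equation}
Suppose that a solution has $\max_M\|df\|=1$, attained at a point $p$.
We can choose frames at $p$ such that
\begin{equation}\label{frames}
f^1_i=\delta_{1i}\,,\qquad f^2_i=\sigma\,\delta_{2i}\,,\qquad
0\leq\sigma\leq1\,.
\end{equation}
We put $\delta=1-\sigma^2$, so that $d-|df|^2=n+\delta$ at $p$, and we
extend the target frame by parallel transport along the geodesics of $M$
issuing from $p$. We show in turn that $p$ cannot be an interior point
and that, under conditions on the numbers in Eq.~(\ref{three}), it
cannot lie on the wall.

\subsection{The maximum is not in the interior}

Let $p$ be an interior point, and let $u$ be the normal coordinate along
the second frame vector of $M$ at $p$. For any constant $c$ the function
\begin{equation}
\Theta=(1-P^{11})-2cu\,P^{12}+c^2u^2(1-P^{22})
\end{equation}
is nonnegative, since it is the value of the form $1-P$ on the vector
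$(1,cu)$. It vanishes at $p$. The condition $\nabla\Theta=0$ at $p$
gives
\begin{equation}\label{first}
f^1_{1j}=0\,.
\end{equation}
Write $X=f^1_{22}$ and $Y=f^2_{12}$. Then $\partial_uP^{12}=\sigma X+Y$,
and the condition $\Delta\Theta\geq0$ at $p$ gives
\begin{equation}\label{second}
\tfrac12\Delta P^{11}+2c\,(\sigma X+Y)-c^2\delta\leq0\,.
\end{equation}
Since $M$ is Ricci flat, the Bochner formula for maps \cite{es} reads,
at $p$,
\begin{equation}\label{bochner}
\tfrac12\Delta P^{11}=f^1_{ij}f^1_{ij}+\nabla_1f^1_{ii}-G\sigma^2\,.
\end{equation}
Differentiating Eq.~(\ref{pde}) and using Eq.~(\ref{first}), we get
\begin{equation}\label{dpde}
\nabla_1f^1_{ii}=(n+\delta)\,\psi_{11}-2\sigma Y\psi_1\,,
\end{equation}
where $\psi_{AB}$ is the Hessian of $\psi$. The matrix $f^1_{ij}$ has
trace $(n+\delta)\psi_1$. Its first two diagonal entries are $0$ and
$X$, and there are $n$ more. Hence
\begin{equation}\label{trace}
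f^1_{ij}f^1_{ij}\geq X^2+\frac1n\left[(n+\delta)\psi_1-X\right]^2 .
\end{equation}
We now choose $c=\sigma\psi_1$, which removes $Y$ from
Eq.~(\ref{second}). The terms that contain $X$ or $\psi_1$ combine as
\begin{align}
&X^2+\frac1n\left[(n+\delta)\psi_1-X\right]^2
+2\sigma^2\psi_1X-\sigma^2\delta\,\psi_1^2\nonumber\\
&\qquad=(n+\delta)\,\psi_1^2+\frac{n+1}n\,(X-\delta\,\psi_1)^2\,.
\end{align}
Equations~(\ref{second})--(\ref{trace}) therefore imply
\begin{equation}
(n+\delta)\left(\psi_{11}+\psi_1^2\right)-G\sigma^2\leq0\,,
\end{equation}
which contradicts Eq.~(\ref{target}).

\subsection{The maximum is not at the wall}
\label{secWall}

Now let $p$ lie on $\Sigma$, and assume
\begin{equation}\label{C0}
\gamma^2\leq\frac{n+1}{2n}\,.
\end{equation}
Let $v$ and $w$ be the first frame vectors of $M$ and of the target in
Eq.~(\ref{frames}), so that $df(v)=w$ and
$\langle w,df(\cdot)\rangle=\langle v,\cdot\rangle$. Since $f$ is
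constant on the spheres of the wall, $v=v_\tau\partial_\tau+v_\nu\nu$.
Let $\xi$ be the radial component of $w$. Since $df(\partial_\tau)$ is
angular and has length $\gamma$,
\begin{equation}\label{vtau}
v_\tau^2=\gamma^2(1-\xi^2)\,.
\end{equation}
So $z\equiv v_\nu^2$ lies in $[1-\gamma^2,1]$. Reversing $v$ and $w$ if
necessary, we take $v_\nu=\sqrt z>0$. On the plane of $\partial_\tau$
and $\nu$ the map $df$ multiplies areas by $\sigma$. Applied to the pair
$v,\partial_\tau$, this gives $\sigma v_\nu=\gamma|\xi|$, or
\begin{equation}\label{deltaz}
z\,\delta=1-\gamma^2\,.
\end{equation}

Write $B=\langle w,\nabla df\rangle$. The boundary values of $f$ give
\begin{equation}\label{Btt}
B_{\tau\tau}=k\,v_\nu-\gamma^2\kappa\,\xi\,,
\end{equation}
and the trace of $B$ along the sphere is $nh\,v_\nu$.
Equation~(\ref{pde}) then gives
\begin{equation}\label{Bnn}
B_{\nu\nu}=(n+\delta)\lambda\,\xi-B_{\tau\tau}-nh\,v_\nu\,.
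\end{equation}
The derivative of $P^{11}$ at $p$ is $2B(v,\cdot)$. At a boundary
maximum we thus have $B(v,\partial_\tau)=0$ and $B(v,\nu)\geq0$.
Eliminating $B_{\tau\nu}$ between these two relations leaves
$v_\nu^2B_{\nu\nu}\geq v_\tau^2B_{\tau\tau}$. With
Eqs.~(\ref{deltaz})--(\ref{Bnn}) this is
\begin{equation}\label{hopf}
\sqrt z\,(k+nhz)\leq\xi\left[\gamma^2\kappa+(1-\gamma^2+nz)\lambda\right].
\end{equation}

The unknown extrinsic curvature enters only through $k+nhz$, and the
constraint controls this combination. Put $z_0=\frac{n-1}{2n}$, so that
$z\geq z_0$ by Eq.~(\ref{C0}). Equation~(\ref{constraint}) gives
\begin{equation}\label{poscomb}
k+nhz\geq\frac{n-1}{2h}+n(z-z_0)h>0\,.
\end{equation}
By the inequality of arithmetic and geometric means, and then by
Eqs.~(\ref{C0}) and (\ref{vtau}),
\begin{align}
(k+nhz)^2&\geq2n(n-1)(z-z_0)\nonumber\\
&=K_*^2\left(1-\frac{2n}{n+1}\,v_\tau^2\right)\geq K_*^2\,\xi^2\,.
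\end{align}
We shall always have $\kappa>0$ and $\lambda\geq0$. Then
Eqs.~(\ref{hopf}) and (\ref{poscomb}) force $\xi>0$, and dividing
Eq.~(\ref{hopf}) by $\xi$ we obtain
\begin{equation}\label{touch}
K_*\sqrt z\leq\gamma^2\kappa+(1-\gamma^2+nz)\lambda\,.
\end{equation}
The left-hand side is concave in $z$ and the right-hand side is linear.
So Eq.~(\ref{touch}) fails on all of $[1-\gamma^2,1]$ if it fails at
both ends, that is, if
\begin{align}
\gamma^2\kappa+(n+1-\gamma^2)\lambda&<K_*\,,\label{C1}\\
\gamma^2\kappa+(n+1)(1-\gamma^2)\lambda&<K_*\sqrt{1-\gamma^2}\,.
\label{C2}
\end{align}
Thus, under Eqs.~(\ref{C0}), (\ref{C1}), and (\ref{C2}), the point $p$
is not on the wall. This subsection did not use Eq.~(\ref{target}).

\subsection{The comparison surface}

We take for the target the Euclidean Schwarzschild plane out to the
photon sphere, continued by a flat cone. Let $R(s)$ be the areal radius
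of the Schwarzschild solution with unit surface gravity, so that
$R(0)=\frac{n-1}2$, and put $y=R(0)/R$. Then $N=R'=\sqrt{1-y^{n-1}}$.
The two scale-invariant quantities
\begin{equation}
a=N'\,,\qquad b=\frac{NR'}R
\end{equation}
take the values
\begin{equation}\label{ab}
a=y^n\,,\qquad b=\frac{2(y-y^n)}{n-1}\,.
\end{equation}
Let $s_*$ be the position of the photon sphere $y=y_*$. There
$a=b=a_*\equiv2y_*/(n+1)$.

For small $\epsilon>0$ choose a smooth function $\chi(s)$ with values in
$[0,1]$, equal to $1$ for $s\leq s_*$ and to $0$ for
$s\geq s_*+\epsilon$. We continue $N$ and $R$ beyond $s_*$ by
\begin{equation}
N''=-\chi\,\frac{nN'R'}R\,,\qquad R''=\chi\,\frac{N'R'}N\,.
\end{equation}
For $\chi=1$ these equations are satisfied by the Schwarzschild
functions. Both $N'$ and $R'$ stay positive. For $s\geq s_*+\epsilon$,
$a$ is constant and $b'=(a-b)R'/R$, so $b$ moves monotonically toward
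$a$. Hence
\begin{equation}\label{cone}
a=a_*+O(\epsilon)\,,\qquad b=a_*+O(\epsilon)\,,
\end{equation}
uniformly for $s\geq s_*$.

The curvature is $G=n\chi N'R'/(NR)\geq0$. We take
$\psi=(1+\epsilon)\ln R$. The radial and angular eigenvalues of
$\hat\nabla^2\psi+d\psi\otimes d\psi$ are then
\begin{equation}
(1+\epsilon)\left(\frac Gn+\epsilon\,\frac{R'^2}{R^2}\right),\qquad
(1+\epsilon)\,\frac{N'R'}{NR}\,.
\end{equation}
Both exceed $G/n$, including at the origin, where $G>0$. So
Eq.~(\ref{target}) holds, and it continues to hold if $\hat g$ is
multiplied by a constant.

We need two inequalities on the Schwarzschild part $y_*\leq y\leq1$.
With $\gamma=\gamma_d$ they are
\begin{align}
\gamma^2a+(n+1-\gamma^2)\,b&\leq2y_*\,,\label{D1}\\
\gamma^2a+(n+1)(1-\gamma^2)\,b&\leq2y_*\sqrt{1-\gamma^2}\,.\label{D2}
\end{align}
In this range $a\geq b$, so the left-hand side of Eq.~(\ref{D1}) is at
most
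\begin{equation}
a+nb=\frac{2ny-(n+1)y^n}{n-1}\,,
\end{equation}
whose maximum is $2y_*$, attained at $y=y_*$. This proves
Eq.~(\ref{D1}). For $n\geq3$ we have $\gamma^2=\frac{n+1}{2n}$, and the
left-hand side of Eq.~(\ref{D2}) is $\gamma^2(2y-y^n)$. Its maximum is
\begin{equation}
\left(1-\frac1{n^2}\right)\left(1+\frac1n\right)^{\frac1{n-1}}y_*
<\frac{2y_*}{\sqrt3}\,,
\end{equation}
while $1-\gamma^2\geq\frac13$. For $n=2$ we have
$\gamma^2=y_*=\frac23$. The left-hand side is then
$2y-\frac43y^2\leq\frac34$, and the right-hand side is
$\frac4{3\sqrt3}>\frac34$. This proves Eq.~(\ref{D2}).

\subsection{Moving the wall away from the origin}

Assume Eq.~(\ref{main}), and keep $\gamma=\gamma_d$, which obeys
Eq.~(\ref{C0}). By Eq.~(\ref{TY}) the assumption is
\begin{equation}\label{margin}
\frac\omega\gamma<\frac{K_*}{2y_*}\,.
\end{equation}
For each $t>0$ we rescale the surface so that the circle $s=t$ has
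length $\gamma\beta$, and we send the wall to that circle. In the
Cartesian coordinates $\zeta=se^{i\theta}$, this amounts to using the
metric components $\hat g_{AB}(\mu\zeta)$, the function
$\psi(\mu\zeta)$, and the boundary values $f=\varrho\,e^{i\omega\tau}$,
with
\begin{equation}
\mu=\frac\omega\gamma\,N(t)\,,\qquad
\varrho=\frac\gamma\omega\,\frac t{N(t)}\,.
\end{equation}
In each of these metrics $|\zeta|$ is the distance from the origin. The
family extends continuously to $t=0$, where $\varrho=\gamma/\omega$, the
target is flat, and Eq.~(\ref{pde}) is the Laplace equation. For all
$t\geq0$,
\begin{equation}
\kappa=\frac\omega\gamma\,a(t)\,,\qquad
\lambda=(1+\epsilon)\,\frac\omega\gamma\,b(t)\,.
\end{equation}
The inequality (\ref{margin}) is strict. So, by Eqs.~(\ref{cone}),
(\ref{D1}), and (\ref{D2}), we can fix $\epsilon$ so small that
Eqs.~(\ref{C1}) and (\ref{C2}) hold for every $t\geq0$, and also that
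\begin{equation}
\lim_{t\to\infty}\varrho=\frac\gamma\omega\,\frac{n+1}{2y_*}
+O(\epsilon)>\frac{n+1}{K_*}\,.
\end{equation}
Choose $t_1$ with $\varrho(t_1)>(n+1)/K_*$.

For $t>0$ we have shown that no solution has $\max\|df\|=1$. At $t=0$
there is exactly one solution $f_0$, and we claim that
$\max\|df_0\|<1$. Otherwise $cf_0$ has $\max\|d(cf_0)\|=1$ for some
$c\in(0,1]$. The squared gradient of a harmonic function on $M$ is
subharmonic, so this maximum is attained at the wall. For $cf_0$ the
speed is $c\gamma$ and $\lambda=0$, so Eq.~(\ref{C2}) reads
$c\gamma\omega<K_*\sqrt{1-c^2\gamma^2}$. This follows from the case
$c=1$, and it implies Eq.~(\ref{C1}). Section~\ref{secWall} then gives a
contradiction, which proves the claim.

Existence at $t_1$ now follows from degree theory. In the coordinates
$\zeta$, Eq.~(\ref{pde}) has the form $\Delta f=Q_t(f,df)$, with $Q_t$
smooth and $Q_0=0$. For $f\in C^1(M,{\mathbb R}^2)$ let $\Phi_t(f)$ be
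the solution $\tilde f$ of the linear problem
$\Delta\tilde f=Q_t(f,df)$ with $\tilde f=\varrho\,e^{i\omega\tau}$ on
$\Sigma$. By the $W^{2,p}$ estimates, $\Phi$ is a continuous compact map
from $[0,t_1]\times C^1$ to $C^1$. Its fixed points are smooth by
elliptic regularity. Let $\mathcal O$ be the set of pairs $(t,f)$ with
\begin{equation}
\max_M\|df\|<1\,,\qquad\max_\Sigma|f|<\varrho(t)+1\,,
\end{equation}
where the first norm is taken in the target metric at $t$. This set is
open. It is bounded, because $|f|$ grows no faster than the distance
from the wall, and the target metrics are uniformly equivalent on
bounded sets. We have shown that its boundary contains no fixed point.
The map $\Phi_0$ is constant with value $f_0$, and
$(0,f_0)\in\mathcal O$, so the Leray-Schauder degree at $t=0$ is one. By
homotopy invariance \cite{ls}, there is a solution $f$ at $t_1$ with
$\|df\|<1$.

For this solution, Eq.~(\ref{depth}) gives at every $p\in M$
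\begin{equation}
|f(p)|\geq\varrho(t_1)-{\rm dist}(p,\Sigma)>0\,.
\end{equation}
Thus $\omega^{-1}f^*d\theta$ is a smooth closed one-form on $M$ whose
pullback to the wall is $d\tau$. By Sec.~\ref{secThermo}, $M$ is hot
flat space.

In brief, \emph{for $d\geq4$ and $T<\gamma_dT_{\rm Y}$, hot flat space
is the only saddle.}

\section{Free energy of an arbitrary saddle: The photon sphere and the
Buchdahl radius}
\label{secFree}

We return to arbitrary temperatures. Let $A$ be the area of the sphere
of radius $r$, and let $\eta>0$ be the average of $h$ over the wall. By
Eq.~(\ref{ES}), $\eta$ is fixed by the energy,
\begin{equation}\label{eta}
E=\frac{nA}{8\pi r}\,(1-\eta)\,.
\end{equation}
The function $k_0$ is strictly convex, so by Eq.~(\ref{constraint}) the
average of $k$ is at least $k_0(\eta)$. Equation~(\ref{action}) then
gives
\begin{equation}\label{Fbound}
F\leq\frac A{16\pi r}\,
\frac{(1-\eta)\left[(n+1)\eta-(n-1)\right]}\eta\,.
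\end{equation}
Hot flat space and the Schwarzschild black holes saturate this bound.

Conversely, suppose that equality holds. Then $h=\eta$ and
$K_{ab}={\rm diag}(k_0(\eta),\eta,\dots,\eta)$ everywhere. Since
$S\geq0$ we have $\eta\leq1$, and $\eta=1$ gives hot flat space. For
$\eta<1$ the wall has the same metric and extrinsic curvature as in a
Schwarzschild region with $r_+^{n-1}=1-\eta^2$, possibly with a cone at
the horizon. Biquard proved that two Einstein metrics with the same
constant, the same boundary metric, and the same extrinsic curvature are
isometric near a compact boundary \cite{biquard}. Applying this also on
the parallel surfaces, we see that the two metrics agree in Gaussian
coordinates until the cut locus of the wall or the horizon is reached.

The cut locus cannot come first. There are no focal points before the
horizon, so two sheets of a parallel surface would have to touch, each
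lying on the inner side of the other. This is impossible, since both
have positive mean curvature. All normal geodesics therefore reach the
horizon, where they focus. Their endpoints form a smooth image of $S^n$,
which has codimension at least two and does not affect distances. So $M$
is the metric completion of the Schwarzschild region, and since $M$ is
smooth there is no cone. Thus \emph{equality in Eq.~(\ref{Fbound}) holds
only for hot flat space and the Schwarzschild black holes.}

The two special radii of the spherical problem now have a meaning for
all saddles. The right-hand side of Eq.~(\ref{Fbound}) is largest at
$\eta^2=\frac{n-1}{n+1}$, and so
\begin{equation}\label{Fph}
F\leq\frac A{8\pi r}\left(n-\sqrt{n^2-1}\right),
\end{equation}
with equality only for the black hole whose photon sphere is at the
wall. The right-hand side is nonnegative only for
$\frac{n-1}{n+1}\leq\eta\leq1$. So every saddle with $F\geq0$ obeys
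\begin{equation}\label{EB}
0\leq E\leq\frac{nA}{4\pi(n+1)r}\,,
\end{equation}
and the upper value is attained only by the black hole with
$(r_+/r)^{n-1}=4n/(n+1)^2$, whose wall is at the Buchdahl radius.

\section{Ground state of the canonical ensemble}
\label{secGround}

The classical ground state is the filling of least action, so we must
also consider fillings with $K<0$. These exist at every temperature. An
example is the product of the thermal circle with a large flat torus
from which a ball has been removed. By Eq.~(\ref{action}) all of them
have $F>nA/(8\pi r)$. This is positive, and it exceeds the free energy
of every saddle.

It follows from Sec.~\ref{secThreshold} that \emph{for
$T<\gamma_dT_{\rm Y}$ hot flat space is the unique ground state among
all smooth Riemannian Ricci-flat fillings of the cavity.} No condition
on symmetry, topology, or extrinsic curvature is left in this statement.
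It is a statement about the classical action, and it does not cover
complex or singular metrics.

We have not decided whether a nonsymmetric saddle can exist for
$\gamma_dT_{\rm Y}\leq T<T_{\rm Y}$, nor whether York's solutions are
the only saddles at higher temperatures. The factor $\gamma_d$ comes
from the estimate at the wall. In particular, the constraint allows $k$
to be negative, and Eq.~(\ref{C0}) is what keeps $k+nhz$ positive. The
interior estimate loses nothing as $\epsilon\to0$, since the projection
of the Schwarzschild solution onto its own plane solves Eq.~(\ref{pde})
with $\psi=\ln R$ and $\|df\|=1$.

\section{Cavities of convex shape}
\label{secConvex}

Let the wall now be $\Sigma=S^1\times C$, where $C$ is a closed
connected $n$-manifold with scalar curvature $R_C\geq n(n-1)/r^2$. We
again put $r=1$ and require $K>0$. The right-hand side of
Eq.~(\ref{gauss}) becomes $R_C$, so
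Eqs.~(\ref{constraint})--(\ref{depth}) remain true.
Section~\ref{secThreshold} used nothing else about the sphere to extend
$d\tau$. Thus for $T<\gamma_dT_{\rm Y}$ the thermal circle has infinite
order in the homology of any saddle, and Eq.~(\ref{negative}) gives
\begin{equation}\label{kneg}
\int_\Sigma k\leq0\,.
\end{equation}

Suppose in addition that $d\leq7$ and that $C$ is a closed hypersurface
of ${\mathbb R}^{n+1}$ with positive principal curvatures. Let
$K^0_{ab}$ be the extrinsic curvature of $\Sigma$ in flat space and
$K^0$ its trace. Liu, Shi, and Zhu \cite{lsz} proved that a compact
orientable filling of $\Sigma$ with nonnegative scalar curvature, $K>0$,
and a noncontractible thermal circle obeys
\begin{equation}\label{lsz}
\int_\Sigma(K-K^0)\leq0\,.
\end{equation}
This applies to our saddle, which is orientable because
$\pi_1(\Sigma)\to\pi_1(M)$ is onto.

An opposite inequality comes from the argument that Herglotz used for
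convex surfaces \cite{herglotz}. Let $x$ be the position vector of $C$
from an enclosed point, $\nu_0$ its Euclidean normal,
$\ell=x\cdot\nu_0>0$, and $q_{ab}$ the metric of $C$. Then
$\frac12D_aD_b|x|^2=q_{ab}-\ell K^0_{ab}$. By the Codazzi equation, the
tensor $K\delta^a_b-K^a{}_b$ is divergence free on $\Sigma$. Its
contraction with this Hessian integrates to zero, that is,
\begin{equation}
\int_\Sigma\left[(n-1)K+k\right]
=\int_\Sigma\ell\left(KK^0-K^{ab}K^0_{ab}\right).
\end{equation}
Subtracting the same identity for flat space, we find
\begin{align}
&(n-1)\int_\Sigma(K-K^0)+\int_\Sigma k\nonumber\\
&\qquad=\int_\Sigma\ell\left(KK^0-K^{ab}K^0_{ab}-R_C\right).
\label{herglotz}
\end{align}
The quadratic form $K^2-K_{ab}K^{ab}$ on symmetric tensors has
Lorentzian signature. The tensors $K_{ab}$ and $K^0_{ab}$ lie in the
same timelike cone, and both have squared norm $R_C$. By the reversed
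Cauchy-Schwarz inequality, the integrand on the right of
Eq.~(\ref{herglotz}) is nonnegative, and it vanishes only where the two
tensors are equal. Equations~(\ref{kneg}) and (\ref{lsz}) then force
$K_{ab}=K^0_{ab}$ everywhere.

Finally, extend $x$ harmonically to $M$. Since $D^2x=-K^0\nu_0$,
Eq.~(\ref{reilly}) now gives
\begin{equation}
\int_M|\nabla^2x|^2+\int_\Sigma K^0\,|\partial_\nu x-\nu_0|^2=0\,.
\end{equation}
The argument after Eq.~(\ref{positive}), with the ball replaced by the
convex body, shows that $M$ is the product of the circle with that body.

In brief, \emph{for $4\leq d\leq7$ and $T<\gamma_dT_{\rm Y}$, hot flat
space is the only saddle of any strictly convex cavity}, where
$T_{\rm Y}$ is computed with $r^2=n(n-1)/\min R_C$.

\appendix

\section{Connection to the spherical results in four and five
dimensions}

In five dimensions, Andr\'e and Lemos found that a static spherical
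black hole requires $\pi rT\geq1$ \cite{al5}. By Eq.~(\ref{main}), any
saddle other than hot flat space requires
\begin{equation}
\pi rT\geq\sqrt{\frac23}\simeq0.816\,.
\end{equation}
This covers ring and lens space horizons, several black holes, and
metrics that depend on Euclidean time. Equation~(\ref{Fph}) becomes
$F\leq\frac\pi4(3-2\sqrt2)\,r^2$, which is the free energy of their
black hole at $\pi rT=1$. Equation~(\ref{EB}) becomes
$E\leq\frac{3\pi}8r^2$, which is the energy of their large black hole at
$\pi rT=2/\sqrt3$, where $r=\frac2{\sqrt3}r_+$.

In four dimensions, York's threshold is
$\pi rT=\frac{3\sqrt3}8\simeq0.650$ \cite{york}, and the bound without
symmetry is
\begin{equation}
\pi rT\geq\frac{3\sqrt2}8\simeq0.530\,.
\end{equation}
Equation~(\ref{Fph}) becomes $F\leq(1-\frac{\sqrt3}2)\,r$, with equality
at $r=\frac32r_+$. Equation~(\ref{EB}) becomes $E\leq\frac23r$, with
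equality at $r=\frac98r_+$.

\begin{thebibliography}{99}

\bibitem{gh} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15},
2752 (1977).

\bibitem{york} J. W. York, Phys. Rev. D {\bf 33}, 2092 (1986).

\bibitem{al5} R. Andr\'e and J. P. S. Lemos, ``Thermodynamics of
five-dimensional Schwarzschild black holes in the canonical ensemble,''
arXiv:2006.10050.

\bibitem{ald} R. Andr\'e and J. P. S. Lemos, ``Thermodynamics of
$d$-dimensional Schwarzschild black holes in the canonical ensemble,''
arXiv:2101.11010.

\bibitem{gr} J. P. Gregory and S. F. Ross, ``Stability and the negative
mode for Schwarzschild in a finite cavity,'' arXiv:hep-th/0106220.

\bibitem{fl} T. V. Fernandes and J. P. S. Lemos, ``Canonical ensemble of
a $d$-dimensional Reissner-Nordstr\"om black hole in a cavity,''
arXiv:2504.15339.

\bibitem{ag} M. M. Akbar and G. W. Gibbons, ``Ricci-flat metrics with
$U(1)$ action and the Dirichlet boundary-value problem in Riemannian
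quantum gravity and isoperimetric inequalities,'' arXiv:hep-th/0301026.

\bibitem{ct} Y. Chen and E. Teo, Phys. Lett. B {\bf 703}, 359 (2011).

\bibitem{anderson} M. T. Anderson, Geom. Topol. {\bf 12}, 2009 (2008).

\bibitem{witten} E. Witten, ``A note on boundary conditions in Euclidean
gravity,'' arXiv:1805.11559.

\bibitem{miao} P. Miao, Commun. Math. Phys. {\bf 292}, 271 (2009).

\bibitem{lm} S. Lu and P. Miao, ``Minimal hypersurfaces and boundary
behavior of compact manifolds with nonnegative scalar curvature,''
arXiv:1703.08164.

\bibitem{lsz} P. Liu, Y. Shi, and J. Zhu, ``Positive mass theorems of
ALF and ALG manifolds,'' arXiv:2103.11289.

\bibitem{cyz} S.-Y. A. Chang, P. Yang, and R. Zhang, ``On the
Poincar\'e-Einstein manifolds with cylindrical conformal infinity,''
arXiv:2509.20325.

\bibitem{reilly} R. C. Reilly, Indiana Univ. Math. J. {\bf 26}, 459
(1977).

\bibitem{mw} P. Miao and X. Wang, ``Boundary effect of Ricci
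curvature,'' arXiv:1408.2711.

\bibitem{es} J. Eells and J. H. Sampson, Am. J. Math. {\bf 86}, 109
(1964).

\bibitem{hamilton} R. S. Hamilton, J. Differential Geom. {\bf 17}, 255
(1982).

\bibitem{kroger} P. Kr\"oger, J. Differential Geom. {\bf 36}, 315
(1992).

\bibitem{kasue} A. Kasue, J. Math. Soc. Japan {\bf 35}, 117 (1983).

\bibitem{by} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407
(1993).

\bibitem{tangherlini} F. R. Tangherlini, Nuovo Cimento {\bf 27}, 636
(1963).

\bibitem{lawson} H. B. Lawson, Invent. Math. {\bf 11}, 183 (1970).

\bibitem{fraserli} A. Fraser and M. Li, J. Differential Geom. {\bf 96},
183 (2014).

\bibitem{ls} J. Leray and J. Schauder, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 51}, 45 (1934).

\bibitem{biquard} O. Biquard, ``Continuation unique \`a partir de
l'infini conforme pour les m\'etriques d'Einstein,'' arXiv:0708.4346,
Th\'eor\`eme 4.

\bibitem{herglotz} G. Herglotz, Abh. Math. Sem. Univ. Hamburg {\bf 15},
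127 (1943).

\end{thebibliography}

\end{document}
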